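\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{A uniform square-root speed-up for the fibre algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random walks driven by Markov bases are a standard tool for sampling contingency tables and other integer vectors under linear constraints. In 2000 Diaconis, Holmes and Neal proposed to remove the diffusive behaviour of these walks by giving each move a persistent direction. They analysed the resulting fibre algorithm on a path and left the speed-up for general Markov bases unproved. We prove it for every Markov basis and every fibre. For the uniform distribution on a fibre of diameter $\gamma$, the relaxation time drops from order $\gamma^2$ to order $\gamma$, with constants that do not depend on the fibre. With a decreasing flip probability, order $\gamma$ steps also suffice for mixing in $\chi^2$ distance from any starting state. Both orders are optimal. We obtain the corresponding square-root speed-up of the relaxation time for the hypergeometric distributions of exact conditional tests, provided the moves contain the Graver basis.
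\end{abstract}

\section{Introduction}

We determine how much is gained by replacing a Markov basis walk with its non-reversible counterpart, the fibre algorithm. Theorem~\ref{thm:relax} concerns relaxation times and Theorem~\ref{thm:mix} concerns mixing from an arbitrary state. We begin with an informal account and postpone the precise definitions to Section~\ref{sec:setting}.

A fibre of an integer matrix $A$ is a finite set $F=\{x\in\mathbb{Z}_{\geq0}^k \mid Ax=b\}$. A Markov basis is a finite set $M$ of integer vectors in $\ker A$, called moves, such that steps in $\pm M$ connect every fibre of $A$. The standard example is the set of tables with given row and column sums, with moves that change a $2\times2$ subtable. The walk of Diaconis and Sturmfels \cite{DS} proposes a random move with a random sign at each step. The fibre algorithm of Diaconis, Holmes and Neal \cite{DHN} instead stores one sign for each move. This sign is reversed when the move is rejected, and also with a small probability $\theta$ whenever the move is chosen.

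When $F$ is a path with $n$ points, it is proved in \cite{DHN} that persistence reduces the running time from order $n^2$ to order $n$. For general Markov bases the authors observe that the reversible walk seems to be diffusive and recommend the fibre algorithm as a faster alternative, on the evidence of experiments with tables. They give no bound on its running time. This leaves the following question. Let $\gamma$ be the diameter of $F$ for steps in $\pm M$. Does the fibre algorithm reduce order $\gamma^2$ to order $\gamma$, for every Markov basis and uniformly in $b$?

Two features make this different from the problem on a path. First, the boundary has corners, in which rejections reverse the signs in a way that is hard to follow. Second, a fibre can be thin: some coordinates may range over a much shorter interval than others. Moves that involve these coordinates are rejected frequently, yet they also displace the remaining coordinates. Appendix~\ref{app:example} shows that, if the moves are only required to connect the fibre at hand, there may be no speed-up for any $\theta$.

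For Markov bases the answer is positive. Let $\trel$ be the $L^2$ relaxation time and $t_2$ the $\chi^2$ mixing time from the worst starting state. All our chains hold with probability $1/2$, to exclude parity effects. For the uniform distribution we prove that
\begin{equation}\label{eq:intro}
\trel\asymp\theta\gamma^2\quad\text{and}\quad t_2\lesssim \frac{\log(2\gamma)}{\theta}+\theta\gamma^2\qquad\text{for } \frac1\gamma\leq\theta\leq\frac12,
\end{equation}
with constants depending only on $A$ and $M$. The choice $\theta=1/2$ gives the reversible walk and the choice $\theta=1/\gamma$ gives the square-root speed-up. The logarithm in \eqref{eq:intro} is needed already on a path. It disappears if the flip probability at time $t$ is $\min\{1/2,K/t\}$, for a large constant $K$. Then $t_2\asymp\gamma$, and the algorithm needs no knowledge of $\gamma$.

We also treat the hypergeometric distributions that arise in exact tests, assuming that the moves contain the Graver basis. If $\sigma\geq2$ measures the largest standard deviation of a coordinate, the relaxation time is of order $\sigma^2$ for the Metropolis walk and of order $\sigma$ for the fibre algorithm with $\theta=1/\sigma$.

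The proof has three parts.
\begin{enumerate}
\item We place a graph on $F$ whose edges are long jumps along single moves. The permitted length of a jump depends only on the coordinates which that move changes. Averaging over common neighbours bounds the increment of a function along each edge by a nonlocal energy density.
\item We prove Poincar\'e and Nash inequalities for this graph, uniformly over all fibres. For the uniform distribution we transport points along segments in $\conv F$ and round the segments to paths in the graph.
\item We show that the decrease of the $L^2$ norm over order $1/\theta$ steps of the algorithm controls the nonlocal energy. For this we run two copies that differ in one sign and travel towards each other. With good probability all other moves act identically on the two copies, so we never need to know what these moves do.
\end{enumerate}

Bounds of order $\gamma^2$ for reversible walks are known for several classes of convex lattice sets and of two-way tables \cite{DSC,CGY,Virag}. Windisch \cite{Windisch} showed that a fixed Markov basis does not mix rapidly under dilation, and Stanley and Windisch \cite{SW} studied reversible walks with long jumps. Chen, Lov\'asz and Pak \cite{CLP} showed that lifting a chain can give at most about a square-root speed-up. They also constructed nearly optimal lifts, but from a global flow rather than a local rule. We refer to \cite{Diaconis} for a survey and to \cite{HL} for non-uniform targets on a path.

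The closest recent results are due to Eberle and L\"orler. In \cite{EL2} they prove the conjecture of Diaconis and Miclo \cite{DM} on the square-root speed-up of lifted walks on discrete tori, where there are no rejections. In \cite{EL1} they treat Langevin and Hamiltonian dynamics with specular reflection in smooth convex domains. Lu and Wang \cite{LW} treat the zig-zag process for smooth potentials, and Dubail \cite{Dubail} treats persistent Metropolis chains on the continuous torus and for smooth strongly convex potentials. These results do not cover the fibre algorithm on a polytope. We share with the space-time Poincar\'e method \cite{AAMN,EGHLM} the principle of accumulating dissipation over a time window. Trajectories were used to prove kinetic Poincar\'e inequalities in \cite{GM}, and Nash inequalities were combined with hypocoercivity in \cite{BDMMS}. The averaging over common neighbours in part 1 adapts an argument of Mercer and van Gennip \cite[Lemma 3.3]{MvG}.

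The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:setting} defines the algorithm and the local length scale attached to each move.
\item Section~\ref{sec:graph} introduces the graphs of long jumps and three lemmas about their gradients.
\item Section~\ref{sec:geometry} proves the functional inequalities, which are collected in Corollary~\ref{cor:functional}.
\item Section~\ref{sec:convergence} contains the two-copy argument, in Proposition~\ref{prop:dissipation}, and the main theorems.
\item Section~\ref{sec:discussion} discusses applications and the questions that remain open.
\end{itemize}

\section{Markov bases and the fibre algorithm}\label{sec:setting}

We fix an integer matrix $A$ with $k$ columns such that $\ker A\cap[0,\infty)^k=\{0\}$ and $d:=\dim\ker A\geq1$. We also fix a Markov basis $M$ with $0\notin M$. The indices $c\in\{1,\dots,k\}$ are called cells. For vectors, $|\cdot|$ is the maximum norm, and $m:=\max_{g\in M}|g|$. The letter $F$ denotes any fibre with at least two points and $\gamma$ is its graph diameter for steps in $\pm M$.

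Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $A$ and $M$.

A vector $v$ \emph{conforms} to $w$ if $v_cw_c>0$ for all $c\in\supp v$. A sum $w=\sum_i\lambda_iv_i$ with $\lambda_i\geq0$ is \emph{conformal} if each $v_i$ with $\lambda_i>0$ conforms to $w$. Decreasing the coefficients of such a sum, while keeping them non-negative, gives a vector that lies coordinatewise between $0$ and $w$. We use two standard facts \cite[Chapters 4 and 7]{Sturmfels}.
\begin{itemize}
\item The circuits of $A$ are the primitive integer vectors of minimal support in $\ker A$. There are finitely many, and every vector in $\ker A$ is a conformal sum of circuits. By Carath\'eodory's theorem these can be chosen linearly independent.
\item The Graver basis of $A$ is a finite subset of $\ker A\cap\mathbb{Z}^k$. Every vector in $\ker A\cap\mathbb{Z}^k$ is a conformal sum of its elements with integer coefficients.
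\end{itemize}

\begin{assumptions}\label{assum}
The target distribution $\pi$ on $F$ is of one of two types.
\begin{itemize}
\item[(U)] The distribution $\pi$ is uniform, and $M$ is any Markov basis.
\item[(H)] We have $\pi(x)\propto\prod_c\omega_c^{x_c}/x_c!$ for arbitrary weights $\omega_c>0$, and $\pm M$ contains the Graver basis. In this case $o\in F$ denotes a fixed maximiser of $\pi$.
\end{itemize}
\end{assumptions}

We set $\pi=0$ outside $F$ and $\alpha(x,v):=\min\{1,\pi(x+v)/\pi(x)\}$. The state space of the algorithm is $\Omega:=F\times\{-1,1\}^M$, and $\mu$ is the product of $\pi$ with the uniform distribution on signs. The map $S_g:\Omega\to\Omega$ reverses the sign $z_g$.

\begin{definition}\label{def:algorithm}
A \emph{$g$-attempt} from $(x,z)$ leads to $(x+z_gg,z)$ with probability $\alpha(x,z_gg)$ and to $S_g(x,z)$ otherwise. A step of the \emph{fibre algorithm} with flip probability $\theta\in(0,1/2]$ does nothing with probability $1/2$. Otherwise it chooses $g\in M$ uniformly, makes a $g$-attempt, and then independently applies $S_g$ with probability $\theta$. We call this last operation a \emph{flip} and denote the transition operator by $P_\theta$.
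\end{definition}

A $g$-attempt preserves $\mu$, because $\pi(y-v)\alpha(y-v,v)+\pi(y)(1-\alpha(y,-v))=\pi(y)$. Hence so does $P_\theta$. If $\theta=1/2$ and the initial signs are uniform, every proposal has a fresh uniform sign. The position then follows the lazy Metropolis walk of \cite{DS}, which we call the \emph{reversible walk}.

The relaxation time of a transition operator $P$ is the least $t$ such that $\|P^tf\|_2\leq e^{-1}\|f\|_2$ for all $f$ with mean zero. For $P_\theta$ we denote it by $\trel(\theta)$. Norms of functions are always taken with respect to $\pi$ or $\mu$.

Next we introduce the distance over which a move can be repeated without much effect on acceptance probabilities. For $v\in\pm M$ set
\[
\ell_v(x):=\min_{c\in\supp v}\rho_c(x),\qquad
\rho_c(x):=\begin{cases}x_c&\text{under (U)},\\[2pt] o_c/(\sqrt{o_c}+|x_c-o_c|)&\text{under (H)},\end{cases}
\]
where $\rho_c:=0$ under (H) if $o_c=0$. The functions $\ell_v$ are $1$-Lipschitz.

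\begin{lemma}\label{lem:regular}
There is a constant $C_0\geq1$ with the following property. If $x\in F$, $v,v'\in\pm M$ and $\ell:=\ell_v(x)\geq C_0$, then $x+v\in F$ and
\[
\left|\log\frac{\pi(x+v)}{\pi(x)}\right|\leq\frac{C_0}{\ell},\qquad |\alpha(x+v,v')-\alpha(x,v')|\leq\frac{C_0}{\ell^2}.
\]
\end{lemma}

\begin{proof}
Under (H), each $c\in\supp v$ satisfies $o_c\geq\ell^2$ and $|x_c-o_c|\leq o_c/\ell$. So in both cases $x_c\geq2m$ on $\supp v$ once $C_0$ is large. Thus $x+v\in F$, and $x+v'\in F$ if and only if $x+v+v'\in F$. This settles (U).

Under (H), put $\psi(y):=\sum_{c\in\supp v}\big(v_c\log\omega_c-\log((y_c+v_c)!/y_c!)\big)$, which equals $\log(\pi(y+v)/\pi(y))$ when $y,y+v\in F$. For integer vectors with $y_c,y'_c\geq o_c/4$ on $\supp v$ we have
\[
|\psi(y)-\psi(y')|\lesssim\max_{c\in\supp v}|y_c-y'_c|/o_c .
\]
Since $o$ is a maximiser, $\psi(o)\leq0\leq\psi(o-v)$. Hence $|\psi(o)|\lesssim\ell^{-2}$ and $|\psi(x)|\lesssim\ell^{-1}$. If $x+v'\notin F$, both acceptance probabilities vanish. Otherwise they differ by at most $|\psi(x+v')-\psi(x)|\lesssim\ell^{-2}$, because $t\mapsto\min\{1,e^t\}$ is $1$-Lipschitz.
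\end{proof}

From now on $\kappa:=1/(32m|M|C_0)$. Applying Lemma~\ref{lem:regular} successively at $x,x+v,\dots$ shows that, for every integer $0\leq n\leq2\kappa\ell_v(x)$,
\begin{equation}\label{eq:line}
x+nv\in F,\qquad |nv|\leq\tfrac12\ell_v(x),\qquad \tfrac12\pi(x)\leq\pi(x+nv)\leq2\pi(x).
\end{equation}
Indeed, $\ell_v\geq\ell_v(x)/2$ at all these points, so $\log\pi$ changes by at most $4\kappa C_0\leq1/8$ in total.

\section{Graphs of long jumps and their gradients}\label{sec:graph}

\begin{definition}
Let $r\geq1$ be an integer. The graph $\mathbb{G}_r$ has vertex set $F$. It joins $x$ to $x+nv\in F$, for $v\in\pm M$, if $n=1$ or if $n$ is even and $2\leq n\leq L_v(x)$, where
\[
L_v(x):=\lfloor\min\{r,\kappa\ell_v(x)\}\rfloor .
\]
A function $a:F\to[0,\infty)$ is an \emph{$r$-gradient} of $u:F\to\mathbb{R}$ if $|u(x)-u(y)|\leq a(x)+a(y)$ for every edge $xy$ of $\mathbb{G}_r$.
\end{definition}

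This is a graph version of the pointwise gradients of Haj\l asz \cite{Hajlasz}. The algorithm will not supply such a gradient directly. It will control the averaged quantity
\[
\mathcal{E}_r(u):=\mathcal{D}(u)+\sum_{g\in M}\sum_{x\in F}\pi(x)e_g(x),
\]
where
\[
\mathcal{D}(u):=\sum_{g\in M}\ \sum_{x,\,x+g\in F}\min\{\pi(x),\pi(x+g)\}\,|u(x+g)-u(x)|^2,
\]
\[
e_g(x):=\frac1{L_g(x)}\sum_{|j|\leq L_g(x)}|u(x+2jg)-u(x)|^2,
\]
and $e_g(x):=0$ if $L_g(x)=0$. The points $x+2jg$ lie in $F$ by \eqref{eq:line}. To pass from averages to individual edges we use common neighbours, as in \cite[Lemma 3.3]{MvG}.

\begin{lemma}\label{lem:neighbours}
Every $u:F\to\mathbb{R}$ has an $r$-gradient $a$ with $\|a\|_2^2\lesssim\mathcal{E}_r(u)$.
\end{lemma}

\begin{proof}
Let $y=x\pm ng$ with $n$ even and $2\leq n\leq L:=L_g(x)$. By \eqref{eq:line}, $\lfloor L/2\rfloor\leq L_g(y)\leq4L$. The points $w=y+2jg$ with $|j|\leq\lfloor L/2\rfloor$ occur in the sums that define both $e_g(x)$ and $e_g(y)$, and there are at least $L$ of them. Therefore
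\[
|u(x)-u(y)|^2\leq\frac2L\sum_w\big(|u(x)-u(w)|^2+|u(y)-u(w)|^2\big)\leq2e_g(x)+8e_g(y).
\]
So $a_1:=3(\sum_ge_g)^{1/2}$ controls the long edges. Let $a_2(x)^2$ be the sum of $|u(x+v)-u(x)|^2$ over those $v\in\pm M$ with $\pi(x+v)\geq\pi(x)$. Then $a_2$ controls the edges with $n=1$ and $\|a_2\|_2^2\leq2\mathcal{D}(u)$. We take $a=a_1+a_2$.
\end{proof}

\begin{lemma}\label{lem:scale}
If $a$ is an $r$-gradient of $u$ and $R\geq r$, then $u$ has an $R$-gradient $a'$ with $\|a'\|_2\lesssim(R/r)\|a\|_2$.
\end{lemma}

\begin{proof}
Let $q:=\max\{1,2\lfloor r/2\rfloor\}$. Consider an edge from $x$ to $x+nv$ with $n$ even and $r<n\leq\min\{R,\kappa\ell_v(x)\}$, and subdivide it at the points $x+iqv$. The first piece is an edge of $\mathbb{G}_r$. Each later piece has length $1$ or even length, this length is at most $\min\{q,n/2\}$, and the piece starts at a point where $\kappa\ell_v\geq n/2$. So it is an edge of $\mathbb{G}_r$ too. Hence we can take
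\[
a'(x):=a(x)+2\sum_{v\in\pm M}\ \sum_{1\leq i\leq\min\{R,\kappa\ell_v(x)\}/q}a(x+iqv).
\]
By \eqref{eq:line}, each pair $(v,i)$ contributes a function of norm at most $2\sqrt2\|a\|_2$.
\end{proof}

The last lemma is the usual passage from $L^1$ to $L^2$ inequalities. All gradients in it refer to one fixed graph $\mathbb{G}_R$.

\begin{lemma}\label{lem:L1L2}
Let $a$ be a gradient of $u$, and let $C_1,\beta>0$.
\begin{itemize}
\item[(i)] Suppose that $\sum_{x,y}\pi(x)\pi(y)|f(x)-f(y)|\leq C_1\|a'\|_1$ for every $f$ and every gradient $a'$ of $f$. Then $\Var_\pi u\leq4C_1^2\|a\|_2^2$.
\item[(ii)] Suppose that $\|f\|_1\leq C_1\|a'\|_1$ for every $f\geq0$ with $\pi(f>0)\leq\beta$ and every gradient $a'$ of $f$. If $u\geq0$, then $\|u\|_2^2\leq4C_1^2\|a\|_2^2+2\beta^{-1}\|u\|_1^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\big|s|s|-t|t|\big|\leq|s-t|(|s|+|t|)$. By Young's inequality, if $a$ is a gradient of $w$, then $\eta w^2+\eta^{-1}a^2$ is a gradient of $w|w|$ for every $\eta>0$. We take $\eta=1/(2C_1)$.

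For (i), let $w$ be $u$ minus a median of $u$. Then $f=w|w|$ has median zero, so $\|f\|_1$ is at most the double sum. This gives $\|w\|_2^2\leq\frac12\|w\|_2^2+2C_1^2\|a\|_2^2$. For (ii), let $\lambda:=\|u\|_1/\beta$ and $w:=(u-\lambda)_+$. Then $\pi(w>0)\leq\beta$, so the same estimate holds, and $u^2\leq w^2+2\lambda u$.
\end{proof}

\section{Geometry of fibres and functional inequalities}\label{sec:geometry}

We define
\[
\sigma:=2+\max_c\,(\Var_\pi x_c)^{1/2},\qquad\Delta:=\max_{x,y\in F}|x-y|.
\]
A fibre lies in a translate of a fixed lattice of rank $d$. Hence a subset of $F$ with diameter $D$ has at most $C(1+D)^d$ points.

\subsection{The uniform distribution}

In this subsection we assume (U). For $p\in\conv F$ let $[p]$ be a point of $F$ nearest to $p$.

\begin{lemma}\label{lem:round}
We have $|[p]-p|\lesssim1$ for all $p\in\conv F$. Any $x,y\in F$ are joined in $F$ by at most $C|x-y|$ steps in $\pm M$. Moreover, $\gamma\asymp\Delta\asymp\sigma$.
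\end{lemma}

\begin{proof}
Take $x\in F$ and write $p-x=\sum_i\lambda_iq_i$ as a conformal sum of at most $d$ circuits. The point $x+\sum_i\lfloor\lambda_i\rfloor q_i$ lies coordinatewise between $x$ and $p$. So it belongs to $F$, and it is within a bounded distance of $p$.

For $x,y\in F$, the positive and negative parts of $x-y$ lie in a common fibre. Adding $\min\{x,y\}$ to a path between them gives a path from $x$ to $y$ whose length depends only on $x-y$. This proves the second claim when $|x-y|$ is bounded. In general we divide the segment from $x$ to $y$ into pieces of length one and round their endpoints. In particular $\gamma\asymp\Delta$.

Clearly $\sigma\leq2+\Delta$. Choose $x',x''\in F$ and $c$ with $x''_c-x'_c=\Delta$. The maps $x\mapsto[(x+3x')/4]$ and $x\mapsto[(x+3x'')/4]$ are at most $C$-to-one. Their images therefore have probability at least $1/C$, and the values of the cell $c$ on the two images are at least $\Delta/2-C$ apart. Thus $\sigma\gtrsim\Delta$.
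\end{proof}

Set $W_c:=1+\max_{x\in F}x_c$. The next lemma contracts the whole fibre towards a central point with bounded congestion.

\begin{lemma}\label{lem:transport}
Let $p\in\conv F$ satisfy $p_c+1\geq W_c/(2k)$ for all $c$. Let $0<\tau\leq2/3$ and $R\geq\tau\Delta$. If $a$ is an $R$-gradient of $f$, then
\[
\sum_{x\in F}\big|f(x)-f([x+\tau(p-x)])\big|\lesssim\sum_{x\in F}a(x).
\]
\end{lemma}

\begin{proof}
Write $x^t:=x+t(p-x)$, and let $\delta(y):=\min_c(y_c+1)/W_c\in(0,1]$ for $y\in\conv F$.

\emph{Step 1: decomposition into moves.} For each circuit $q$ fix a path with steps in $\pm M$ from its negative part $q^-$ to its positive part $q^+$, inside their common fibre. Given $x\in F$, write $p-x=\sum_i\lambda_iq_i$ as a conformal sum of linearly independent circuits. Replacing each circuit by the steps of its path gives
\[
p-x=\sum_{j=1}^J\nu_jv_j,\qquad J\lesssim1,\quad v_j\in\pm M,
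\]
where each $\nu_j$ is one of the $\lambda_i$. For a fixed independent family of circuits, the $\lambda_i$ are linear functions of $p-x$. So every partial sum has the form $B(p-x)$, with $B$ in a finite set $\mathcal{B}$ of matrices that depends only on $A$ and $M$.

We have $\nu_j\leq\Delta$, and we claim that
\begin{equation}\label{eq:coefficient}
\nu_j\leq W_c\qquad\text{for all }c\in\supp v_j .
\end{equation}
Suppose that $v_j$ is a step in the path of $q_i$, and let $n=\lfloor\lambda_i\rfloor$. Conformality gives $x\geq nq_i^-$. Hence $x-nq_i^-+ny\in F$ for every point $y$ on that path. One endpoint $y$ of the step $v_j$ has $y_c\geq1$. Thus $W_c\geq n+1$, as claimed.

\emph{Step 2: short pieces.} Let $\epsilon\in(0,1)$ be a small constant. Suppose that $0\leq t<t'\leq\tau$ and $s:=t'-t\leq\epsilon\delta(x^t)$. Put $n_j:=2\lfloor s\nu_j/2\rfloor$ and $w_j:=[x^t]+\sum_{i\leq j}n_iv_i$. By \eqref{eq:coefficient}, for each cell $c$,
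\[
\sum_{j:\,c\in\supp v_j}n_j\leq JsW_c\leq J\epsilon(x^t_c+1)\leq C\epsilon([x^t]_c+1).
\]
The left-hand side is an integer. For small $\epsilon$ it therefore vanishes if $[x^t]_c=0$, and in every case it is at most $\frac\kappa2[x^t]_c$. It follows that every coordinate of $w_j$ is between $\frac12$ and $\frac32$ times the same coordinate of $[x^t]$. In particular $w_j\in F$ and $n_j\leq\kappa\ell_{v_j}(w_{j-1})$. Also $n_j\leq\tau\Delta\leq R$. So consecutive distinct points $w_j$ are adjacent in $\mathbb{G}_R$. Finally, $|w_J-[x^{t'}]|\lesssim1$, and Lemma~\ref{lem:round} joins these two points by boundedly many single moves.

We have obtained a path of bounded length in $\mathbb{G}_R$ from $[x^t]$ to $[x^{t'}]$. Each of its vertices $w$ satisfies
\begin{equation}\label{eq:vertex}
\delta(w)\asymp\delta(x^t)\qquad\text{and}\qquad|w-x^t-sB(p-x)|\lesssim1\quad\text{for some }B\in\mathcal{B}.
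\end{equation}
We also require $\epsilon\|B\|\leq1/6$ for all $B\in\mathcal{B}$. Since $1-t\geq1/3$, the affine map $x\mapsto x^t+sB(p-x)$ shrinks distances by a factor of at most $6$. Consequently, for given $t$, $t'$ and $w$, only boundedly many $x$ have a path through $w$.

\emph{Step 3: joining the pieces.} The assumption on $p$ gives
\[
t/(2k)\leq\delta(x^t)\leq\delta(x)+t .
\]
Let $t_i:=\tau(1+\epsilon/(2k))^{-i}$, and let $i(x)$ be the least $i\geq0$ with $t_i\leq\epsilon\delta(x)$. We join $x$ to $[x^\tau]$ using the pair $(0,t_{i(x)})$, followed by the pairs $(t_i,t_{i-1})$ for $i=i(x),\dots,1$. All these pairs satisfy the condition of Step 2.

If $i(x)\geq1$, then $t_{i(x)}\geq\epsilon\delta(x)/2$. By \eqref{eq:vertex}, a vertex $w$ on a piece $(0,t_i)$ or $(t_i,t_{i-1})$ with $i\geq1$ therefore has $\delta(w)\asymp t_i$. So a given $w$ is used by only boundedly many pairs $(t,t')$, and hence boundedly often in total. Summing the gradient inequality along all the paths proves the lemma.
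\end{proof}

\begin{proposition}\label{prop:uniform}
Assume (U) and let $a$ be an $R$-gradient of $u$. If $R\geq\Delta$, then
\begin{equation}\label{eq:L1}
\sum_{x,y\in F}\pi(x)\pi(y)|u(x)-u(y)|\lesssim\|a\|_1 .
\end{equation}
If $u\geq0$, then for every $R\geq1$ we have $\|u\|_2^2\lesssim\|a\|_2^2+(1+\gamma/R)^d\|u\|_1^2$.
\end{proposition}

\begin{proof}
For each cell choose a point of $F$ that maximises it, and let $\bar x$ be the average of these $k$ points. For every $y\in F$, the point $p=(\bar x+y)/2$ is admissible in Lemma~\ref{lem:transport}. Write $w(x,y):=[x+\tau(p-x)]$.

For $\tau=2/3$, the point $w(x,y)=[(x+y+\bar x)/3]$ is symmetric in $x$ and $y$. Summing Lemma~\ref{lem:transport} over $y$ and using the triangle inequality gives \eqref{eq:L1}.

Now take $\tau=\min\{2/3,R/\Delta\}$. For fixed $x$, the map $y\mapsto w(x,y)$ is at most $C\tau^{-d}$-to-one. If $f\geq0$ and $\pi(f>0)\leq\tau^d/(2C)$, then $f(w(x,y))=0$ for at least half of all $y$. Averaging Lemma~\ref{lem:transport} over $y$ thus verifies the hypothesis of Lemma~\ref{lem:L1L2}(ii) with $\beta=\tau^d/(2C)$.
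\end{proof}

\subsection{Hypergeometric distributions}

Under (H) we write $s_v:=\min_{c\in\supp v}\sqrt{o_c}$ and $s:=\max_{g\in M}s_g$. Note that $\ell_v\leq s_v$ everywhere.

\begin{proposition}\label{prop:hyper}
Assume (H). If $R\geq s$, then \eqref{eq:L1} holds for every $u$ and every $R$-gradient $a$ of $u$. Moreover, $\sigma\asymp1+s$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:uniform} in a box around $o$, and lead all other points into the box along paths on which $\pi$ grows geometrically.

\emph{Step 1: the box.} Let $\beta_c:=\lfloor\kappa\sqrt{o_c}/2\rfloor$ and $Q:=\{x\in F\mid|x_c-o_c|\leq\beta_c\text{ for all }c\}$. On $Q$ we have $\ell_v\geq s_v/2$. For $x\in Q$, any conformal sum $x-o=\sum_{v\in\pm M}\lambda_vv$ with integer coefficients has $\lambda_v\leq\kappa s_v/2$, and adding its terms to $o$ one at a time keeps us in $Q$. So \eqref{eq:line} gives $\pi\asymp\pi(o)$ on $Q$.

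The map $x\mapsto(\beta+x-o,\ \beta-x+o)$ identifies $Q$ with a fibre of the Lawrence matrix $\left(\begin{smallmatrix}A&0\\ I&I\end{smallmatrix}\right)$. By conformal decomposition, $\{(g,-g)\mid g\in M\}$ is a Markov basis of this matrix. For the uniform distribution on that fibre, a long edge in direction $(v,-v)$ has length at most $\min_{c\in\supp v}\beta_c\leq\kappa s_v/2$. It therefore corresponds to an edge of our graph $\mathbb{G}_R$. Let $\bar u$ be the unweighted average of $u$ over $Q$. Proposition~\ref{prop:uniform}, applied to the Lawrence matrix, gives
\begin{equation}\label{eq:box}
\sum_{x\in Q}\pi(x)|u(x)-\bar u|\lesssim\|a\|_1 .
\end{equation}
This is trivial if $Q=\{o\}$.

\emph{Step 2: the paths.} Put $\epsilon:=\kappa/(4m|M|)$. Let $n_v(y)$ be the largest number in $\{1,2,4,\dots\}$ not exceeding $\max\{1,\epsilon\ell_v(y)/2\}$. For each $x\in F$ fix a conformal sum $x-o=\sum_{v\in\pm M}\lambda_vv$ with integer coefficients. As long as the current point $y=o+\sum_v\lambda_vv$ has a coefficient $\lambda_v>\epsilon s_v$, choose one such $v$ and decrease $\lambda_v$ by $n_v(y)\leq\max\{1,\lambda_v/2\}$. This produces a path $y_0(x)=x,y_1(x),\dots$ in $\mathbb{G}_R$. By the choice of $\epsilon$ it ends in $Q$.

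\emph{Step 3: growth of $\pi$.} We use the superadditivity of separable convex functions on conformal sums (compare \cite{MSW}) in a quantitative form. Suppose that a step goes from $y$ to $y-nv$, and let $y'=y-iv$ with $1\leq i\leq n$. On $\supp v$, each difference $y'_c-o_c$ is zero or has the sign of $v_c$. Also $o+v\in F$. Writing out the factorials gives
\[
\frac{\pi(y')}{\pi(y'+v)}\geq\frac{\pi(o)}{\pi(o+v)}\prod_{c\in\supp v}\left(1+\frac{|y'_c-o_c|}{o_c+1}\right),
\]
and $\pi(o)\geq\pi(o+v)$. So $\pi$ never decreases along the path.

All but at most $2|M|$ steps start with $\lambda_v\geq2$. For such a step $n\leq\lambda_v/2$, so $|y'_c-o_c|\geq|y_c-o_c|/2$. Hence $\pi$ is multiplied by at least $1+n\zeta/2$, where
\[
\zeta:=\max_{c\in\supp v}\frac{|y_c-o_c|}{o_c+1}.
\]
If $s_v=0$, then $\zeta\geq1$. Otherwise $\zeta\geq\lambda_v/(2s_v^2)\geq\epsilon/(2s_v)$, and so $1/\ell_v(y)\leq1/s_v+2\zeta\lesssim\zeta$. In both cases $n\zeta\gtrsim1$. We conclude that
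\begin{equation}\label{eq:growth}
\pi(x)\leq Ce^{-j/C}\pi(y_j(x)).
\end{equation}

\emph{Step 4: congestion.} Fix $j$ and $w$, and suppose that $y_j(x)=w$. Along the path $|y_c-o_c|$ is non-increasing. If $o_c\geq1$, it changes by at most $m\sqrt{o_c}$ per step. So every earlier point $y$ satisfies $\rho_c(w)/(1+mj)\leq\rho_c(y)\leq\rho_c(w)$, and therefore
\[
\frac{n_v(w)}{2+2mj}\leq n_v(y)\leq n_v(w).
\]
The total decrease of $\lambda_v$ in the first $j$ steps is at most $jn_v(w)$. It is also a multiple of the least number in $\{1,2,4,\dots\}$ that is at least $n_v(w)/(2+2mj)$. It thus has at most $1+j(2+2mj)$ possible values. These totals and $w$ determine $x$, so the number of possible $x$ is bounded by a polynomial in $j$. By \eqref{eq:growth},
\begin{equation}\label{eq:congestion}
\sum_{j\geq0}\ \sum_{x:\,y_j(x)=w}\pi(x)\lesssim\pi(w).
\end{equation}
We sum the gradient inequality along the paths with weights $\pi(x)$, and use \eqref{eq:box} at their endpoints. By \eqref{eq:congestion} this gives $\|u-\bar u\|_1\lesssim\|a\|_1$, which implies \eqref{eq:L1}.

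\emph{Step 5: the variance.} The constant $m(1+s)$ is an $R$-gradient of $x\mapsto x_c$, so Lemma~\ref{lem:L1L2}(i) gives $\sigma\lesssim1+s$. Conversely, summing \eqref{eq:congestion} over $w\in Q$ gives $\pi(Q)\gtrsim1$. Choose $g$ with $s_g=s$, a cell $c\in\supp g$, and $n=\lfloor\kappa s/2\rfloor$. For $x\in Q$, the values of this cell at $x$ and $x+ng$ differ by at least $n$, and $\pi(x+ng)\geq\pi(x)/2$ by \eqref{eq:line}. Hence $n^2\pi(Q)\leq6\Var_\pi x_c$, and $s\lesssim\sigma$.
\end{proof}

\begin{corollary}\label{cor:functional}
Under (U) or (H), for every integer $r\geq1$ and every $u:F\to\mathbb{R}$,
\[
\Var_\pi u\lesssim(1+\sigma/r)^2\,\mathcal{E}_r(u).
\]
Under (U), for all integers $R\geq r\geq1$ and every $u\geq0$,
\[
\|u\|_2^2\lesssim(R/r)^2\,\mathcal{E}_r(u)+(1+\gamma/R)^d\|u\|_1^2 .
\]
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:neighbours} and~\ref{lem:scale} give an $R$-gradient with $\|a\|_2^2\lesssim(R/r)^2\mathcal{E}_r(u)$. The second inequality now follows from Proposition~\ref{prop:uniform}. For the first, take $R=r+\lceil C\sigma\rceil$, so that \eqref{eq:L1} holds, and apply Lemma~\ref{lem:L1L2}(i).
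\end{proof}

\section{Convergence of the fibre algorithm}\label{sec:convergence}

We now allow the flip probability $\theta_t\in(0,1/2]$ to depend on time. Given $h_0:\Omega\to\mathbb{R}$, let $h_{t+1}:=P_{\theta_t}^*h_t$, where the adjoint is taken in $L^2(\mu)$. If $h_0$ is the density of the initial state, then $h_t$ is the density at time $t$. We write
\[
H_t:=\|h_t\|_2^2,\qquad D_t:=H_t-H_{t+1},\qquad u_t(x):=2^{-|M|}\sum_zh_t(x,z),
\]
and regard $u_t$ also as a function on $\Omega$.

\subsection{Dissipation estimates}

Let $(\xi_t)$ be the chain started from $\mu$. For $s\leq t$ we have $\mathbb{E}[h_s(\xi_s)h_t(\xi_t)]=H_t$, and hence
\begin{equation}\label{eq:martingale}
\mathbb{E}|h_t(\xi_t)-h_s(\xi_s)|^2=H_s-H_t .
\end{equation}

\begin{lemma}\label{lem:onestep}
For every $t$,
\[
\sum_{g\in M}\|h_t\circ S_g-h_t\|_2^2+\|h_t-u_t\|_2^2+\mathcal{D}(u_t)\lesssim D_t/\theta_t .
\]
\end{lemma}

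\begin{proof}
Let $\xi$ have law $\mu$ and let $\xi'$ result from a $g$-attempt at $\xi$. Then $\xi'$ has law $\mu$ too. By \eqref{eq:martingale},
\[
D_t\gtrsim\|h_{t+1}-h_t\|_2^2+\mathbb{E}|h_{t+1}(\xi')-h_t(\xi)|^2+\theta_t\,\mathbb{E}|h_{t+1}(S_g\xi')-h_t(\xi)|^2 .
\]
The triangle inequality gives
\begin{equation}\label{eq:attempt}
\mathbb{E}|h_t(\xi')-h_t(\xi)|^2\lesssim D_t
\end{equation}
and $\|h_t\circ S_g-h_t\|_2^2\lesssim D_t/\theta_t$. Reversing signs one at a time shows that $\|h_t-u_t\|_2\leq\sum_g\|h_t\circ S_g-h_t\|_2$. Finally, the term of $\mathcal{D}(u_t)$ indexed by $g$ equals $\mathbb{E}|u_t(\xi')-u_t(\xi)|^2$. By \eqref{eq:attempt} this is at most $CD_t+6\|h_t-u_t\|_2^2$.
\end{proof}

The lemma only controls single moves. The following proposition controls jumps of length up to $1/\theta$ at the same cost, on average over time. This is the source of the speed-up. We write $r^*:=(4|M|+1)r$.

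\begin{proposition}\label{prop:dissipation}
Let $r\geq1$ be an integer and suppose that $1/(2r)\leq\theta_t\leq1/r$ for $t_0\leq t<t_0+r^*$. Then there is a time $s\in[t_0,t_0+r)$ such that
\[
\mathcal{E}_r(u_s)+\|h_s-u_s\|_2^2\lesssim D:=H_{t_0}-H_{t_0+r^*}.
\]
\end{proposition}

\begin{proof}
Below, $s$ ranges over the integers in $[t_0,t_0+r)$. We show that the sum over $s$ of the left-hand side is at most $CrD$. By Lemma~\ref{lem:onestep} it remains to treat the terms $e_g$ in $\mathcal{E}_r$. Fix $g\in M$.

For $\xi=(x,z)$ with $L:=L_g(x)\geq1$, and $1\leq j\leq L$, define
\[
J_j\xi:=S_g(x+2jz_gg,\,z).
\]
For fixed $j$ the map $J_j$ is injective on its domain, and $\mu(J_j\xi)\geq\mu(\xi)/2$ by \eqref{eq:line}.

\emph{Step 1: two copies that meet.} We drive the chains from all starting states with the same randomness. Each step has a label, which records whether the chain holds, which move is chosen, and whether a flip occurs. It also has an independent uniform variable in $[0,1]$, which is compared with $\alpha$ to decide acceptance. Let $\Phi_{s,n}:\Omega\to\Omega$ be the resulting random map from time $s$ to time $s+n$. Let $\mathcal{A}_{s,n,j}$ be the event that $g$ is chosen exactly $j$ times in this period, and that none of these $j$ steps has a flip. For fixed $s$ and $n$ these events are disjoint.

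The number of steps up to the $j$-th choice of $g$ has mean $2|M|j$. So it is at most $4|M|L$ with probability at least $1/2$. Given the choices in these $4|M|L$ steps, the probability of no flip at the first $j\leq r$ choices of $g$ is at least $1/4$, since $\theta_t\leq\min\{1/2,1/r\}$. Thus
\begin{equation}\label{eq:events}
\sum_{n=1}^{4|M|L}\mathbb{P}(\mathcal{A}_{s,n,j})\geq\frac18 .
\end{equation}

Let $n\leq4|M|L$ and condition on any labels in $\mathcal{A}_{s,n,j}$. We claim that, with conditional probability at least $1/2$,
\begin{equation}\label{eq:meet}
\Phi_{s,n}(J_j\xi)=S_g\Phi_{s,n}(\xi).
\end{equation}
Call a step bad if it is a $g$-attempt rejected by one of the two copies, or another attempt accepted by exactly one of them. Before the first bad step the two states are $(y,z')$ and $S_g(y+2iz_gg,z')$, where $z'_g=z_g$ and $i$ is the number of choices of $g$ still to come. So \eqref{eq:meet} holds if no step is bad.

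Write $\ell:=\ell_g(x)$, so that $L\leq\kappa\ell$. The points $y+i'z_gg$ with $0\leq i'\leq2i$ are within distance $m(n+2L)\leq\ell/2$ of $x$. Hence $\ell_g\geq\ell/2\geq C_0$ at all of them, and Lemma~\ref{lem:regular} applies. Given no earlier bad step, a $g$-attempt is bad with probability at most $4C_0/\ell$. Any other attempt is bad with probability at most $2L\cdot4C_0/\ell^2\leq4C_0/\ell$. The total is at most $4nC_0/\ell\leq16|M|\kappa C_0\leq1/2$, which proves the claim.

Define
\[
G_{s,n}(\xi):=|h_{s+n}(\Phi_{s,n}\xi)-h_s(\xi)|^2,\qquad\Gamma_t:=|h_t\circ S_g-h_t|^2 .
\]
When \eqref{eq:meet} holds, we can compare $h_s(\xi)$ with $h_s(J_j\xi)$ by following the first copy forwards, reversing $z_g$, and following the second copy backwards. Together with \eqref{eq:events} this gives
\begin{equation}\label{eq:threeterms}
|h_s(J_j\xi)-h_s(\xi)|^2\leq48\sum_{n=1}^{4|M|L}\mathbb{E}\Big[\mathbf{1}_{\mathcal{A}_{s,n,j}}\big(G_{s,n}(\xi)+G_{s,n}(J_j\xi)+\Gamma_{s+n}(\Phi_{s,n}\xi)\big)\Big].
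\end{equation}

\emph{Step 2: summation.} We multiply \eqref{eq:threeterms} by $\mu(\xi)/L_g(x)$ and sum over $s$, $\xi$ and $1\leq j\leq L_g(x)$.

For the two terms containing $G$ we use $1/L_g(x)\leq4|M|/n$. In the second of them we change variables from $\xi$ to $J_j\xi$, for each fixed $j$, at the cost of a factor $2$. We then sum the disjoint indicators over $j$. By \eqref{eq:martingale} the contribution is at most
\[
C\sum_{n=1}^{4|M|r}\frac1n\sum_s(H_s-H_{s+n})\leq CrD,
\]
because each $D_t$ occurs at most $n$ times in the inner sum.

For the term containing $\Gamma$, let $\Lambda(y):=\min\{r,\kappa\ell_g(y)\}$. For $n\geq1$ put $\varphi_n(y):=4/\Lambda(y)$ if $n\leq8|M|\Lambda(y)$, and $\varphi_n(y):=0$ otherwise. Then $\sum_n\varphi_n\leq32|M|$. Since $\ell_g$ is $1$-Lipschitz,
\begin{equation}\label{eq:weights}
1/L_g(x)\leq\varphi_n(y)\qquad\text{if }1\leq n\leq4|M|L_g(x)\text{ and }|y-x|\leq\ell_g(x)/2 .
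\end{equation}
This applies to the position $y$ of $\Phi_{s,n}\xi$. As the chain preserves $\mu$, the contribution is at most
\[
48\sum_s\sum_{n=1}^{4|M|r}\int\varphi_n\Gamma_{s+n}\,d\mu\lesssim\sum_{t=t_0}^{t_0+r^*-1}\|h_t\circ S_g-h_t\|_2^2\lesssim rD,
\]
where the last step is Lemma~\ref{lem:onestep}. We have shown that
\[
\sum_s\ \sum_{\xi:\,L_g(x)\geq1}\frac{\mu(\xi)}{L_g(x)}\sum_{j=1}^{L_g(x)}|h_s(J_j\xi)-h_s(\xi)|^2\lesssim rD .
\]

The same bound holds with $u_s$ in place of $h_s$. Indeed, the errors $|h_s-u_s|^2(\xi)$ contribute at most $\|h_s-u_s\|_2^2$ for each $s$. By \eqref{eq:weights} with $n=j$, the errors $|h_s-u_s|^2(J_j\xi)$ contribute at most $2\sum_j\int\varphi_j|h_s-u_s|^2\,d\mu\lesssim\|h_s-u_s\|_2^2$. With $u_s$ in place of $h_s$, the sum over $\xi$ and $j$ is exactly $\frac12\sum_x\pi(x)e_g(x)$, computed for $u_s$. This completes the proof.
\end{proof}

We call an interval $[t_0,t_0+r^*)$ as in the proposition an \emph{$r$-block}. Since $H_{t_0+r^*}\leq H_s=\|u_s\|_2^2+\|h_s-u_s\|_2^2$, Corollary~\ref{cor:functional} gives two inequalities for every $r$-block. If $h_0$ has mean zero, then
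\begin{equation}\label{eq:blockP}
H_{t_0+r^*}\leq C(1+\sigma/r)^2\,(H_{t_0}-H_{t_0+r^*}).
\end{equation}
If (U) holds, $h_0$ is a probability density and $R\geq r$, then
\begin{equation}\label{eq:blockN}
H_{t_0+r^*}\leq C(R/r)^2\,(H_{t_0}-H_{t_0+r^*})+C(1+\gamma/R)^d .
\end{equation}
We shall iterate them using the implication, valid for $\lambda>0$,
\begin{equation}\label{eq:iterate}
H'\leq\lambda(H-H')+B\quad\Longrightarrow\quad H'-B\leq\frac{\lambda}{1+\lambda}(H-B).
\end{equation}

\subsection{Relaxation times}

\begin{theorem}\label{thm:relax}
Assume (U) or (H). For every fibre and every $\theta\in(0,1/2]$,
\[
\sigma+\theta\sigma^2\ \lesssim\ \trel(\theta)\ \lesssim\ \theta^{-1}+\theta\sigma^2 .
\]
In particular $\trel(1/\sigma)\asymp\sigma$, while the reversible walk has relaxation time of order $\sigma^2$. Under (U) we have $\sigma\asymp\gamma$.
\end{theorem}

\begin{proof}
Let $r=\lfloor1/\theta\rfloor$ and let $h_0$ have mean zero. By \eqref{eq:blockP} and \eqref{eq:iterate}, $H_t$ decreases by a factor $e^2$ within $C(1+\sigma/r)^2$ consecutive $r$-blocks. The operator $P_\theta^t$ and its adjoint have the same norm on functions with mean zero, so this proves the upper bound.

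For the lower bounds we may assume $\sigma\geq4$, as relaxation times are at least $1$. Let $f$ be a cell of largest variance, minus its mean. Then $\|f\|_2\geq\sigma/2$, and $f$ changes by at most $m$ in one step. Put $T=\trel(\theta)$. We have $(1-e^{-1})\|f\|_2\leq\|P_\theta^Tf-f\|_2\leq mT$, so $T\gtrsim\sigma$.

Next take $h_0=f$. With $\xi$ and $\xi'$ as in the proof of Lemma~\ref{lem:onestep},
\[
\langle h_{t+1}-h_t,f\rangle=\frac1{2|M|}\sum_{g\in M}\mathbb{E}\big[h_t(\xi)(f(\xi')-f(\xi))\big].
\]
Replacing $h_t$ by $u_t$ changes each expectation by at most $m\|h_t-u_t\|_2$. The positions of $\xi$ and $\xi'$ form an exchangeable pair, so
\[
\mathbb{E}\big[u_t(\xi)(f(\xi')-f(\xi))\big]=-\tfrac12\mathbb{E}\big[(u_t(\xi')-u_t(\xi))(f(\xi')-f(\xi))\big].
\]
Consequently
\begin{equation}\label{eq:current}
|\langle h_{t+1}-h_t,f\rangle|\lesssim\|h_t-u_t\|_2+\mathcal{D}(u_t)^{1/2}\lesssim\sqrt{D_t/\theta}.
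\end{equation}
We sum over $t<T$ and use $\sum_tD_t\leq\|f\|_2^2$. This gives $(1-e^{-1})\|f\|_2^2\lesssim\sqrt{T/\theta}\,\|f\|_2$, so $T\gtrsim\theta\sigma^2$.

The reversible walk is obtained from $P_{1/2}$ by averaging over the initial signs. Its relaxation time is therefore at most $\trel(1/2)\lesssim\sigma^2$. The test function $f$ shows that its spectral gap is at most $m^2/\|f\|_2^2$, which gives the matching lower bound. The final assertion is part of Lemma~\ref{lem:round}.
\end{proof}

\subsection{Mixing from an arbitrary state}

Let $\chi^2(t)$ be the maximum of $\|h_t-1\|_2^2=H_t-1$ over all initial probability densities, and let $t_2$ be the least $t$ with $\chi^2(t)\leq1/4$. From time $t_2$ onwards the total variation distance to $\mu$ is at most $1/4$, whatever the starting state.

\begin{theorem}\label{thm:mix}
Assume (U). There is a constant $K_0$, depending only on $A$ and $M$, such that the following statements hold on every fibre.
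\begin{itemize}
\item[(i)] For a constant flip probability $\theta\in(0,1/2]$ we have $t_2\lesssim\theta^{-1}\log(2\gamma)+\theta\gamma^2$.
\item[(ii)] Let $K\geq K_0$ be an integer, $\theta_0=1/2$ and $\theta_t=\min\{1/2,K/t\}$ for $t\geq1$. Then $\chi^2(t)\lesssim(K\gamma/t)^d$ for all $t\geq1$. In particular $t_2\lesssim K\gamma$.
\item[(iii)] For any flip probabilities and any $t<\gamma/2$, there is a starting state from which the total variation distance at time $t$ is at least $1/2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sharp}
For $\theta\geq1/\gamma$ the bound in (i) is attained by $2\times2$ tables. First, $\trel(\theta)\leq2t_2$ always holds, which accounts for the term $\theta\gamma^2$. Second, for these tables an attempt is a cyclic permutation of $2\gamma+2$ states. With probability at least $e^{-\theta t}$ there is no flip in $t$ steps. Given this, the number of attempts is binomial, so most of the mass lies on $O(\sqrt t)$ states. Hence $H_t\gtrsim e^{-2\theta t}\gamma/\sqrt t$ for a deterministic start. This tends to infinity with $\gamma$ at $t=\lfloor(\log\gamma)/(8\theta)\rfloor$.
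\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Every initial density has $H_0\leq|\Omega|\lesssim\gamma^d$.

(i) Let $r=\lfloor1/\theta\rfloor$ and let $B_R\geq1$ denote the last term in \eqref{eq:blockN}. By \eqref{eq:iterate} with $R=r$, we have $H_t\leq2B_r$ after $C\log(2\gamma)$ blocks. Suppose that at some time $H_t\leq2B_{R/2}\leq2^{d+1}B_R$. Then $C(R/r)^2$ further blocks give $H_t\leq2B_R$. We double $R$ in this way until $R\geq\gamma$. The numbers of blocks form a geometric series, so $H_t\lesssim1$ after at most $C(r\log(2\gamma)+\gamma^2/r)$ steps. A bounded number of relaxation times then brings $\|h_t-1\|_2^2$ below $1/4$, and Theorem~\ref{thm:relax} concludes the proof.

(ii) Let $T_i:=2^iK$ and $X_i:=H_{T_i}-1$ for $i\geq0$. With $r=2^i$ we have $1/(2r)\leq\theta_t\leq1/r$ on $[T_i,T_{i+1})$. This interval contains $\lfloor K/(4|M|+1)\rfloor$ consecutive $r$-blocks. On each of them
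\[
H_{t_0+r^*}-1\leq C(H_{t_0}-H_{t_0+r^*})+C(\gamma/r)^d .
\]
For $r\leq\gamma$ this is \eqref{eq:blockN} with $R=r$. For $r>\gamma$ it is \eqref{eq:blockP} applied to $h_0-1$. The constant $C$ does not depend on $K$. So if $K_0$ is large enough, \eqref{eq:iterate} gives
\[
X_{i+1}\leq2^{-d-1}X_i+C(2^{-i}\gamma)^d .
\]
Since $X_0\lesssim\gamma^d$, induction yields $X_i\lesssim(2^{-i}\gamma)^d$. As $H_t$ is non-increasing, the claim follows for $t\geq K$. For $t<K$ it follows from the bound on $H_0$.

(iii) Start from two positions at graph distance $\gamma$. At time $t<\gamma/2$ the two laws have disjoint supports.
\end{proof}

\begin{corollary}
Under (U), the total variation mixing time of the reversible walk is of order $\gamma^2$, for every Markov basis and uniformly over all fibres.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:mix}(i) with $\theta=1/2$. The lower bound follows from Theorem~\ref{thm:relax}, since the mixing time of a reversible chain is at least a constant multiple of its relaxation time \cite[Chapter 12]{LP}.
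\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Applications}

\begin{enumerate}
\item For two-way tables of a fixed size, the $2\times2$ moves form a Markov basis. Our results under (U) therefore apply to the example of \cite{DHN} for all row and column sums, however unequal. The same is true for multi-way tables, and for tables with structural zeros, with any of their Markov bases.
\item Exact tests in a log-linear model use a distribution of type (H). If every table in the fibre has total count $N$, Proposition~\ref{prop:hyper} gives $\sigma\lesssim\sqrt N$. With Graver moves the fibre algorithm thus has relaxation time $O(\sqrt N)$, for all values of the sufficient statistic. When all cells of the mode are of order $N$, the reversible walk has relaxation time of order $N$.
\end{enumerate}

These are statements about a local Markov chain for a fixed model, and we have not tried to control the dependence of the constants on $A$ and $M$. Non-local methods can sample uniformly in time polynomial in $\log\gamma$. This follows from lattice point counting in fixed dimension \cite{Barvinok}, and a recent preprint treats two-way tables of arbitrary size \cite{OpenAI}.

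\subsection{Future work}

\subsubsection{Total variation with a constant flip probability}

The best constant flip probability in Theorem~\ref{thm:mix}(i) is of order $\sqrt{\log\gamma}/\gamma$, and it gives $t_2\lesssim\gamma\sqrt{\log\gamma}$ for $\gamma\geq2$. This agrees with the tuning suggested for the path in \cite{DHN}; see also \cite[Section 3]{Diaconis}. By Remark~\ref{rem:sharp} the bound cannot be improved in $\chi^2$ distance. On the path, however, a constant $\theta=1/\gamma$ gives total variation mixing in order $\gamma$ steps \cite{DHN}. On a general fibre we obtain this order for constant $\theta$ from initial laws with bounded density, and from every starting state only with a decreasing $\theta_t$. We do not know whether a constant $\theta$ suffices from every state.

\subsubsection{Smaller sets of moves for hypergeometric targets}

Proposition~\ref{prop:dissipation} does not use the Graver basis. It enters only in Proposition~\ref{prop:hyper}, where we need paths along which $\pi$ does not decrease. It would be useful to know which Markov bases satisfy the conclusion of that proposition.

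\appendix

\section{A connected fibre without speed-up}\label{app:example}

We show that it is not enough for the moves to connect the given fibre. Consider the uniform distribution on
\[
F=\{x\in\mathbb{Z}_{\geq0}^4\mid x_1+x_2=n,\ x_3+x_4=1\},\qquad M=\{(1,-1,1,-1),\,(0,0,1,-1)\}.
\]
These moves make $F$ a path with $2n+2$ vertices, so $\gamma\asymp\sigma\asymp n$. They are not a Markov basis, since they do not connect the fibres with $x_3+x_4=0$.

Each line in the direction of a move $g$ meets $F$ in at most two points. A $g$-attempt is therefore a permutation of $\Omega$ with cycles of length two or four, and $\xi$ and $S_g\xi$ lie on the same cycle. The estimate \eqref{eq:attempt} does not use the Markov basis property, and it now gives $\|h_t\circ S_g-h_t\|_2^2\lesssim D_t$. So Lemma~\ref{lem:onestep} and \eqref{eq:current} hold without the factor $1/\theta$. The argument following \eqref{eq:current} then shows that
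\[
\trel(\theta)\gtrsim n^2\qquad\text{for every }\theta\in(0,1/2].
\]
If the first move is replaced by $(1,-1,0,0)$, the moves form a Markov basis, and Theorem~\ref{thm:relax} gives $\trel(1/\sigma)\asymp n$ on the same fibre.

\end{document}
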